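\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{definition*}{Definition}

\newcommand{\conv}{\operatorname{conv}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\wert}{\operatorname{vert}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Non-spanning lattice $4$-polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blanco and Santos classified the lattice $3$-polytopes whose lattice points generate a proper affine sublattice. We prove a four-dimensional version of their theorem. With finitely many exceptions, the non-spanning $4$-polytopes of width larger than two fall into finitely many families, and their sublattice index is at most nine. Every index up to nine occurs for every large number of lattice points, and index nine comes from exactly three explicit $3$-polytopes.

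We also describe the $4$-polytopes of large index, and we show that in every dimension $d\ge3$ the index is bounded precisely above the finiteness threshold width.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and statement of results}

Let $P\subset\R^d$ be a full-dimensional polytope with vertices in $\Z^d$. Its \emph{size} is $|P\cap\Z^d|$, and its \emph{width} is the smallest length of $f(P)$ over the non-zero integer linear functionals $f$. We write $\gen P$ for the affine lattice generated by $P\cap\Z^d$. The \emph{index} of $P$ is the index of $\gen P$ in $\Z^d$, and $P$ is \emph{non-spanning} if this exceeds one. We call $P$ \emph{hollow} if it has no interior lattice points. A \emph{projection} is an affine map $\pi:\R^d\to\R^k$ with $\pi(\Z^d)=\Z^k$. Polytopes are counted up to affine automorphisms of the lattice, and $\Delta_d:=\conv\{0,e_1,\dots,e_d\}$.

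Blanco and Santos \cite[Theorem 1.3]{BS} determined all non-spanning $3$-polytopes. Those of width one are the tetrahedra
\[
T_{p,r}(a,b):=\conv\{(0,0,0),(a,0,0),(0,0,1),(bp,br,1)\},\qquad \gcd(p,r)=1,
\]
of index $r>1$. Those of larger width form four infinite families, of indices two and three, plus six exceptions of index at most five. In higher dimension it is known that non-spanning polytopes have bounded width \cite{AHN}, and Iglesias-Vali\~no and Santos \cite{IS2} have classified the \emph{empty} $4$-simplices, whose only lattice points are their vertices. Here we treat arbitrary lattice $4$-polytopes.

Each of the four families in \cite{BS} consists of polytopes that project onto a fixed polygon, and the sublattice comes from that polygon. This suggests the following notion.

\begin{definition*}
A \emph{base} is a pair $(Q,\Gamma)$, where $Q$ is a lattice $k$-polytope and $\Gamma\subsetneq\Z^k$ is an affine lattice that is generated by $Q\cap\Gamma$ and contains all vertices and all interior lattice points of $Q$. Its \emph{index} is that of $\Gamma$. The base is \emph{cyclic} if $\Z^k/(\Gamma-\Gamma)$ is cyclic. It is \emph{solid} if $Q$ is not hollow, or if some facet has lattice points in its relative interior and all of these are in $\Gamma$.

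A lattice $d$-polytope $P$ \emph{lies over} $(Q,\Gamma)$ if there is a projection $\pi$ with $\pi(P)=Q$ and $\gen P=\Z^d\cap\pi^{-1}(\Gamma)$.
\end{definition*}

A polytope lying over a base has the index of the base. If $\pi(P)=Q$, then whether all lattice points of $P$ project into $\Gamma$ depends only on the faces of $P$ over the facets of $Q$. For $d=4$ these have dimension at most three.

Blanco, Haase, Hofmann and Santos \cite{BHHS} define the \emph{finiteness threshold width} $w^\infty(d)$ as the least $w$ such that there are finitely many lattice $d$-polytopes of each size and of width larger than $w$. One has $w^\infty(3)=1$ and $w^\infty(4)=2$. The same threshold governs the index.

\begin{theorem}[See Section~\ref{sec:large}]\label{thm:general}
For each $d\ge3$ there is a finite set of bases of dimension less than $d$ such that all but finitely many non-spanning $d$-polytopes of width larger than $w^\infty(d)$ lie over one of them. In particular, these polytopes have bounded index. In contrast, the index is unbounded among $d$-polytopes of width $w^\infty(d)$.
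\end{theorem}

Our main result makes this precise for $d=4$. It involves three planar bases, named after the configurations in \cite{BS}:
\begin{itemize}
\item $F_1:=\conv\{(-1,-1),(2,-1),(-1,2)\}$, with $\Gamma=\{x\equiv y \bmod 3\}$;
\item $F_3:=[-1,1]^2$, with $\Gamma=\{x\equiv y \bmod 2\}$;
\item $F_4:=\conv\{(-1,-1),(3,-1),(-1,1)\}$, with $\Gamma=\{x\equiv y \bmod 2\}$.
\end{itemize}
It also involves three bases of dimension three, all with $\Gamma=\Z^2\times9\Z$:
\begin{itemize}
\item $N_1:=\conv\{(1,0,0),(0,1,0),(-1,-1,0),(2,-4,9)\}$;
\item $N_2:=\conv(N_1\cup\{(-2,3,-9)\})$;
\item $N_3:=\conv(N_1\cup\{(-4,2,-9)\})$.
\end{itemize}

\begin{theorem}[Non-spanning $4$-polytopes]\label{thm:main}
With finitely many exceptions, every non-spanning lattice $4$-polytope $P$ satisfies one of the following.
\begin{enumerate}
\item $P$ projects onto a hollow polytope of width at most two.
\item $P$ lies over $F_1$, $F_3$ or $F_4$, and so has index two or three.
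\item $P$ lies over a member of a finite list of solid cyclic bases of dimension three. Its index is at most nine, and it equals nine if and only if the base is $N_1$, $N_2$ or $N_3$.
\end{enumerate}
Conversely, over every solid cyclic base of dimension two or three lie infinitely many $4$-polytopes of the same width as the base. Each index $2,\dots,9$ is attained by such a base of width at least three.
\end{theorem}

In case (3) the lattice points of $P$ lie on a bounded number of parallel lines, as in the families of \cite{BS}.

\begin{corollary}\label{coro:main}
For every sufficiently large $n$, the indices of lattice $4$-polytopes of size $n$ and width larger than two are exactly $1,2,\dots,9$. The same holds for non-hollow lattice $4$-polytopes of size $n$.
\end{corollary}

The index is unbounded in case (1), and there we describe the polytopes of large index. Call a function $h:\wert(Q)\to\R$ \emph{taut} if it is affine on every face of $Q$ that has a lattice point in its relative interior. Put $Q_h:=\conv\{(v,h(v)):v\in\wert(Q)\}$.

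\begin{theorem}[See Section~\ref{sec:large}]\label{thm:large}
Every lattice $4$-polytope $P$ of sufficiently large index has width at most two and is of one of the following forms.
\begin{enumerate}
\item $P\cong\conv(P_0\times\{0\}\cup P_1\times\{1\})$, where each $P_i$ has dimension at most two or is some $T_{p,r}(a,b)$.
\item $P$ projects onto $2\Delta_2$, and each of its three faces over the edges of $2\Delta_2$ has dimension at most two or is some $T_{p,r}(a,b)$.
\item $P\cong Q_h$, where $Q$ is one of finitely many hollow $3$-polytopes of width two and $h$ is integer and taut.
\end{enumerate}
\end{theorem}

Finally, Averkov, Hofscheier and Nill \cite{AHN} ask how wide a non-spanning polytope can be.

\begin{proposition}[See Section~\ref{sec:width}]\label{prop:width}
All but finitely many non-spanning $4$-polytopes have width at most five. Infinitely many have width four.
\end{proposition}

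Our classification is less explicit than the one in dimension three. We do not list the exceptions, nor all the three-dimensional bases of index below nine, and we do not know whether width five occurs infinitely often. Exceptions to the bound nine do exist: there is an empty $4$-simplex of width three and index $179$ \cite{IS1}.

The paper is organized as follows. Section~\ref{sec:prelim} shows that a large non-spanning polytope comes from a lower dimension. The method, projecting along short lattice vectors, is that of \cite{AWW,NZ}. Section~\ref{sec:large} proves Theorems~\ref{thm:general} and~\ref{thm:large}, building on the study of lifts in \cite{BHHS}. Section~\ref{sec:families} constructs the infinite families. Section~\ref{sec:main} proves Theorem~\ref{thm:main}, the main work being the bound nine:
\begin{itemize}
\item If the base contains a suitable polygon, we look at the lowest sections of a pyramid over it (Section~\ref{sec:floor}). This leads to $N_1$, $N_2$ and $N_3$.
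\item Otherwise we pass to a minimal tetrahedron, as Kasprzyk does for Fano polytopes \cite{Kas10}, and show that the index is at most eight (Sections~\ref{sec:reduction} and~\ref{sec:tetra}).
\end{itemize}
The closest known bound is $16$, for the index of the lattice generated by the vertices of a tetrahedron with one interior lattice point \cite{AKLN}. The tetrahedron $N_3$ appears as an example in that paper.

\section{Bases and projections}\label{sec:prelim}

We use the following known results.
\begin{itemize}
\item[(A)] There are finitely many lattice $d$-polytopes of bounded volume \cite{LZ}.
\item[(B)] Only finitely many hollow $k$-polytopes do not project onto a hollow polytope of smaller dimension \cite{NZ}. For $k\le2$ they are $[0,1]$ and $2\Delta_2$.
\item[(C)] Let $d\ge3$. Hollow polytopes of dimension at most $d-2$ have width at most $w^\infty(d)$. There is a hollow $(d-1)$-polytope $Q$ of width $w^\infty(d)$ with infinitely many non-isomorphic lattice polytopes $Q_h$ of bounded size \cite[Theorems 1.7, 1.9 and Corollary 2.11]{BHHS}.
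\item[(D)] All but finitely many lattice $d$-polytopes projecting onto a given $(d-1)$-polytope $Q$ have the same width as $Q$ \cite[Theorem 2.7]{BHHS}.
\item[(E)] There are five hollow $3$-polytopes of width larger than two. Each of their facets has a lattice point in its relative interior (\cite{AWW,AKW} and \cite[Section 5]{BHHS}).
\item[(F)] If $S$ is an empty $4$-simplex with a vertex at the origin, then $\Z^4/\gen S$ is cyclic \cite[Theorem 1]{BBBK}.
\end{itemize}
Every lattice $4$-polytope contains an empty $4$-simplex. So, by (F), a base over which a $4$-polytope lies is cyclic.

\begin{lemma}\label{lem:fiber}
Let $z$ be in the relative interior of a face $F$ of $Q$. There is an $\eps>0$ such that, whenever $\pi(P)=Q$ and $y\in F$, the fiber of $P$ over $z$ contains a translate of $\eps$ times the fiber over $y$.
\end{lemma}

\begin{proof}
Choose $\eps$ so that $z\in\eps y+(1-\eps)F$ for all $y\in F$, and use convexity.
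\end{proof}

\begin{lemma}\label{lem:sequence}
Let $P_1,P_2,\dots$ be pairwise non-isomorphic lattice $d$-polytopes. After passing to a subsequence, there are a lattice $k$-polytope $Q$, with $0\le k<d$, and projections with $\pi_n(P_n)=Q$ such that the following holds for large $n$. For each interior lattice point $z$ of $Q$, the interior lattice points of $P_n$ over $z$ affinely generate $\Z^d\cap\pi_n^{-1}(z)$. (A point is its own interior.)
\end{lemma}

\begin{proof}
Let $\lambda_1\le\dots\le\lambda_d$ be the successive minima of $P_n-P_n$, attained at independent lattice vectors $u_1,\dots,u_d$. Passing to a subsequence, there is a $j$ such that $\lambda_1,\dots,\lambda_j\to0$ while the other minima stay above some $c>0$. We have $j\ge1$, since otherwise Minkowski's theorem bounds the volume of $P_n$, against (A). Let $\pi_n$ be the projection along $u_1,\dots,u_j$, and let $U:=[0,u_1]+\dots+[0,u_j]$.

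A non-zero lattice vector of norm $\mu$ with respect to $\pi_n(P_n)-\pi_n(P_n)$ lifts to a lattice vector of norm at most $\mu+j\lambda_j$. The lift is independent of $u_1,\dots,u_j$, so $\mu\ge c/2$ for large $n$. Hence $\pi_n(P_n)$ has bounded volume, and by (A) we may assume it is a fixed $Q$.

The polytope $P_n$ contains a translate of each segment $[0,u_i/\lambda_i]$. Averaging, it contains a translate of $U/(j\lambda_j)$. By Lemma~\ref{lem:fiber}, for large $n$ the relative interior of the fiber over $z$ contains a translate of $2U$. So it contains $w+U$ for some lattice point $w$. The lattice points of $w+U$ are interior to $P_n$ and generate $\Z^d\cap\pi_n^{-1}(z)$.
\end{proof}

\begin{proposition}\label{prop:coarse}
For each $d$ there is a finite set $\mathcal B_d$ of non-hollow bases of dimension less than $d$ with the following property. All but finitely many non-spanning $d$-polytopes lie over a member of $\mathcal B_d$ or project onto a hollow polytope of smaller dimension.
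\end{proposition}

\begin{proof}
Say that a base $(P,\Lambda)$ of dimension $d$ lies over $(Q,\Gamma)$ if $\pi(P)=Q$ and $\Lambda=\Z^d\cap\pi^{-1}(\Gamma)$ for some projection $\pi$. This relation is transitive. We claim that all but finitely many bases of dimension $d$ lie over a non-hollow base of smaller dimension or project onto a hollow polytope of smaller dimension.

Suppose that $(P_n,\Lambda_n)$ is an infinite sequence of counterexamples. Each polytope belongs to finitely many bases, so Lemma~\ref{lem:sequence} applies. The resulting $Q$ is not hollow. Put $\Gamma_n:=\pi_n(\Lambda_n)$. For large $n$, the lattice $\Lambda_n$ contains the whole lattice fiber over each interior lattice point of $Q$. Hence these points are in $\Gamma_n$, and $\Lambda_n=\Z^d\cap\pi_n^{-1}(\Gamma_n)$. In particular $\Gamma_n\ne\Z^k$, so $k\ge1$ and $(Q,\Gamma_n)$ is a base. This contradiction proves the claim.

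A non-hollow polytope has no hollow projection. So in each dimension only finitely many non-hollow bases do not lie over one of smaller dimension. Let $\mathcal B_d$ consist of those of dimension less than $d$, and apply the claim to the bases $(P,\gen P)$.
\end{proof}

\begin{lemma}\label{lem:planar}
There are no non-hollow bases of dimension one. Those of dimension two are $F_1$, $F_3$ and $F_4$.
\end{lemma}

\begin{proof}
The first statement is clear. Let $(Q,\Gamma)$ be a planar base of index $q$ with the origin in its interior. Suppose that $\Gamma$ has $i$ points in the interior of $Q$ and $b$ on the boundary. Triangulate $Q$ into $2i+b-2$ triangles that are unimodular for $\Gamma$.

Each triangle is half of a fundamental parallelogram of $\Gamma$. So for every non-zero $g\in\Z^2/\Gamma$ it contains a point of class $g$ or $-g$. This point is not a vertex of the triangle and is not interior to $Q$. Thus every triangle has an edge on the boundary of $Q$, which gives $2i+b-2\le b$ and $i=1$.

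Now take the triangulation in which all triangles contain the origin. The boundary edge of each triangle meets $g$ or $-g$ for every $g$, so it has lattice length $q$. It is therefore at lattice distance one from the origin. Hence $Q$ is reflexive, with all edge lengths divisible by $q$. Among the sixteen reflexive polygons \cite{PRV} this leaves $F_1$ for $q=3$, and $F_3$ and $F_4$ for $q=2$. In each case $\Gamma$ is generated by the vertices and the origin.
\end{proof}

\section{Polytopes of large index}\label{sec:large}

Suppose that a non-spanning $d$-polytope $P$ projects onto a hollow $(d-1)$-polytope $Q$, and that some fiber contains two lattice points. Then it contains two consecutive ones, so $P$ lies over the base $(Q,\pi\gen P)$. In particular, the index of $P$ is at most the normalized volume of $Q$. We use this remark several times.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
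By Proposition~\ref{prop:coarse}, it is enough to consider a polytope $P$ of width larger than $w^\infty(d)$ that projects onto a hollow polytope $Q$ of smaller dimension. Take $Q$ of minimum dimension. Its width is at least that of $P$, so $\dim Q=d-1$ by (C), and $Q$ belongs to a finite list by (B). By the definition of $w^\infty(d)$, all but finitely many such $P$ have more lattice points than $Q$. These lie over one of the finitely many bases $(Q,\Gamma)$.

For the last statement, take $Q$ and integer functions $h_1,h_2,\dots$ as in (C). They are unbounded modulo affine functions, while the fibers of $Q_{h_n}$ over lattice points have bounded length. Subtracting affine functions, rescaling and passing to a limit, we get a non-affine $h$ such that $Q_h$ has a single point over each lattice point of $Q$. That is, $h$ is taut.

Taut functions form a rational linear space, so we may take $h$ rational. We scale it so that the points over lattice points are integer. Then all lattice points of $Q_{mh}$ lie in $\Z^{d-1}\times m\Z$, so its index is a multiple of $m$. By (D), its width is $w^\infty(d)$ for large $m$.
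\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Let $P$ have large index $q$. By Theorem~\ref{thm:general} its width is at most two. By Proposition~\ref{prop:coarse} and (B), it projects onto $[0,1]$, onto $2\Delta_2$, or onto one of finitely many hollow $3$-polytopes $Q$ of width at least two. In the last case $Q$ has width two, by (D).

In the first two cases, let $E$ be a three-dimensional face of $P$ over a facet of the image. Some vertex of $P$ is at lattice distance one or two from $E$, so $q$ divides twice the index of $E$. For $q>10$ the index of $E$ exceeds five, and $E$ is some $T_{p,r}(a,b)$ by \cite[Theorem 1.3]{BS}.

In the third case, let $F$ be a face of $Q$ with a lattice point $z$ in its relative interior, and let $E$ be the face of $P$ over $F$. Suppose that $\dim E=\dim F+1$. Take a lattice simplex in $E$ of dimension $\dim E$, and complete it to a $4$-simplex with lattice points of $P$ over vertices of $Q$. The normalized volume of this $4$-simplex is a multiple of $q$. It is also at most the volume of $E$ times a constant depending only on $Q$. Hence $E$ has a long fiber, and by Lemma~\ref{lem:fiber} the fiber over $z$ contains two lattice points. This bounds $q$, a contradiction.

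So every such $F$ lifts bijectively to a face of $P$. Each vertex of $P$ projects to the relative interior of some such $F$, and hence to a vertex of $Q$. This means that $P=Q_h$ with $h$ taut.
\end{proof}

\section{Infinite non-spanning families}\label{sec:families}

The polytopes over $F_1$ are easy to write down. If $t_1,t_2,t_3$ are the vertices of $F_1$ and $t_0=0$, they have the form
\[
\conv\Big(\bigcup_{i=0}^3\{t_i\}\times P_i\Big),
\qquad \tfrac13(2P_i+P_j)\cap\Z^2=\emptyset\ \text{ for distinct } i,j\in\{1,2,3\},
\]
where the $P_i\subset\R^2$ are lattice polygons, segments or points. Indeed, the condition says that no lattice point lies over a non-vertex boundary lattice point of $F_1$. Conversely, such a polytope lies over $F_1$ whenever $P_0$ is two-dimensional. The next construction works for every solid cyclic base.

\begin{lemma}\label{lem:lift}
Let $(Q,\Gamma)$ be a solid cyclic base of dimension $k<d$. Then infinitely many $d$-polytopes of the same width as $Q$ lie over it.
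\end{lemma}

\begin{proof}
Let $q$ be the index, and write $\Gamma=\{\varphi\equiv0\bmod q\}$ for an integer affine functional $\varphi$. For $z\in\R^k$ put $\hat z:=(z,\varphi(z)/q,0,\dots,0)\in\R^d$. Let $F$ be $Q$ if $Q$ is not hollow, and otherwise a facet as in the definition of solid. Choose a lattice point $x$ in the relative interior of $F$, and let
\[
P_n:=\conv\big(\hat Q\cup(\hat x+\{0\}\times n\Delta_{d-k})\big),\qquad n\ge1.
\]
A lattice point $z\in Q\setminus\Gamma$ lies in a facet that does not contain $x$. So the only point of $P_n$ over $z$ is $\hat z$, which is not integer. For $z\in Q\cap\Gamma$, the point $\hat z$ is integer. Hence $P_n$ lies over $(Q,\Gamma)$. An integer functional that is not constant on the fibers has width at least $n$ on $P_n$, so for large $n$ the widths of $P_n$ and $Q$ agree.
\end{proof}

From now on
\[
v_1:=(1,0),\quad v_2:=(0,1),\quad v_3:=(-1,-1),\qquad T:=\conv\{v_1,v_2,v_3\},
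\]
and we identify $\R^2$ with the plane $\{z=0\}$ of $\R^3$.

\begin{lemma}\label{lem:nine}
$N_1$, $N_2$ and $N_3$ are non-isomorphic solid cyclic bases of index nine and width three. The polytope $N_1$ is hollow, and each of its facets other than $T$ has a lattice point outside $\Gamma$ in its relative interior. The only interior lattice point of $N_2$ and of $N_3$ is the origin.
\end{lemma}

\begin{proof}
The tetrahedron $N_1$ is given by $z\ge0$ and
\[
3x+3y+z\le3,\qquad x-2y-z\le1,\qquad -2x+y+z\le1.
\]
The points $(1,-1,3)$, $(0,-1,1)$ and $(0,0,1)$ lie in the relative interiors of these three facets. At an interior lattice point we would have $z\ge1$, $3(x+y)\le2-z$, $x-2y\le z$ and $-2x+y\le-z$. The last two inequalities give $x+y\ge0$. So $x+y=0$, and then $z=3x$, which contradicts $1\le z\le2$.

The symmetries of $T$, the reflection in its plane and integer shears show that all the pyramids over $T$ with apex
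\begin{equation}\label{eq:apex}
(a',\pm9),\qquad a'\in v_i\pm(3,-3)+9\Z^2,
\end{equation}
are isomorphic to $N_1$. Both $N_2$ and $N_3$ are unions of two such pyramids, because the midpoint of the two apices is in $T$. This gives their interior lattice points. The three polytopes differ in hollowness or in their number of vertices.

The functional $x-2y-z$ gives width three. A functional of width at most two cannot be a multiple of $z$. So it restricts to $\pm x$, $\pm y$ or $\pm(x-y)$ on $T$, where it has range $[-1,1]$. But then its value at $(2,-4,9)$ is $\pm2$, $\pm4$ or $\pm6$ modulo $9$, which is impossible.
\end{proof}

\begin{lemma}\label{lem:examples}
For each $q\in\{2,\dots,9\}$ there is a cyclic base of dimension three, index $q$ and width at least three that has exactly one interior lattice point.
\end{lemma}

\begin{proof}
For $q=2,4$, take $4\Delta_3$, of width four, with $\Gamma=\{x\equiv y\bmod q\}$.

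For $q=3,6$, take $\conv\{(3,0,0),(0,3,0),(0,0,\pm2)\}$. Its only interior lattice point is $(1,1,0)$, and its width is three. Let $\Gamma$ be $\{x\equiv y\bmod3\}$ for $q=3$, and the points of this lattice with $z$ even for $q=6$.

For $q=5$, take $\conv(T\cup\{(2,-2,5),(-1,2,-5)\})$ with $\Gamma=\Z^2\times5\Z$. This is a union of two pyramids over $T$. Their sections at heights $\pm1,\pm2,\pm4$ lie in lattice translates of $T\pm(\frac13,-\frac13)$, which have no interior lattice points. Those at heights $3$ and $-3$ are $\frac25T+(\frac65,-\frac65)$ and $\frac25T+(-\frac35,\frac65)$, which have none either. Arguing as in Lemma~\ref{lem:nine}, the only candidate for width two is $\pm(x-y-z)$, and it takes the value $\pm2$ at the lower apex.

For $q=7,8$, let $\Gamma$ be a lattice of rank three generated by $u_0,\dots,u_3$ with $\sum u_i=0$. Take $Q=\conv\{u_0,\dots,u_3\}$ and the ambient lattice $\Gamma+\frac1q\Z\sum a_iu_i$, where $a=(0,1,2,4)$ for $q=7$ and $a=(0,1,4,7)$ for $q=8$. A non-zero interior lattice point would give an $i$ and a $k\not\equiv0$ such that the residues of the three numbers $k(a_j-a_i)$ modulo $q$ add up to less than $q$. This does not happen, because each triple $(a_j-a_i)_{j\ne i}$ has sum zero modulo $q$ or contains two opposite units. A functional of width two would take values in $\{-1,0,1\}$ at the $u_i$, with sum zero. This requires $a_i\equiv a_j$ or $a_i+a_j\equiv a_k+a_l$ for distinct indices, and neither occurs.

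For $q=9$, take $N_2$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

The core of the proof is the following statement.

\begin{theorem}\label{thm:nine}
A solid cyclic base of dimension three and index at least nine is isomorphic to $N_1$, $N_2$ or $N_3$.
\end{theorem}

In Sections~\ref{sec:floor} to~\ref{sec:tetra}, $(Q,\Gamma)$ is such a base and $q\ge9$ is its index. A \emph{floor} is a polygon in $Q$ with vertices in $\Gamma$ whose relative interior contains lattice points, all of them in $\Gamma$.

\subsection{Bases with a floor}\label{sec:floor}

\begin{lemma}\label{lem:polygons}
Every non-hollow lattice polygon contains a copy of $T$, of $T':=\conv\{(\pm1,1),(0,-1)\}$ or of $X:=\conv\{\pm e_1,\pm e_2\}$.
\end{lemma}

\begin{proof}
Put the origin at an interior lattice point. The primitive vectors in the polygon define a complete unimodular fan. By \cite[Section 2.5]{Fulton}, they include the vertices of a copy of $T$, or vectors $\pm u$, $v$ and $nu-v$, where $u,v$ is a lattice basis and $n\ge0$. If $n=0$ we get $X$. Otherwise $\conv\{v,nu-v,(\lceil n/2\rceil-2)u\}$ is a copy of $T$ or $T'$ inside the polygon.
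\end{proof}

\begin{proposition}\label{prop:floor}
If $(Q,\Gamma)$ has a floor, then it is isomorphic to $N_1$, $N_2$ or $N_3$.
\end{proposition}

\begin{proof}
Place the floor $\Pi$ in $\{z=0\}$, with $0\in\Gamma$ and with $Q$ meeting $\{z>0\}$. Let $\Gamma_0:=\Gamma\cap\Z^2$, of index $q_0$ in $\Z^2$. Let $a=(a',h)$ be a point of $Q\cap\Gamma$ with minimum $h>0$. Then $q$ divides $q_0h$.

An interior lattice point of the pyramid $\conv(\Pi\cup\{a\})$ would be in $\Gamma$ and lower than $a$, so the pyramid is hollow. With $\eps:=1/h$ and $s:=-a'/h$, this says that
\begin{equation}\label{eq:slices}
js\notin\inte\big((1-j\eps)\Pi\big)+\Z^2\qquad\text{for } j=1,\dots,h-1.
\end{equation}
If $q_0>1$ then $(\Pi,\Gamma_0)$ is one of the bases of Lemma~\ref{lem:planar}.

\emph{Case $q_0=3$.} Here $h\ge3$, and we may take $\Pi=3\Delta_2$. A translate of $t\Delta_2$ with $t\ge2$ has an interior lattice point, unless $t=2$ and the translation is integer. So \eqref{eq:slices} with $j=1$ gives $h=3$ and $a'\in3\Z^2$. Then $q=9$ and $\Gamma\supset3\Z^3$, so the base is not cyclic.

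\emph{Case $q_0=2$.} Here $h\ge5$, so $1-\eps\ge4/5$. Every translate of $\frac45F_3$ has an interior lattice point. The same holds for $\frac45F_4$: the first lattice line above its horizontal edge crosses it in a segment of length at least $\frac{16}5-2>1$. This contradicts \eqref{eq:slices}.

\emph{Case $q_0=1$.} Here $\eps\le1/9$. By Lemma~\ref{lem:polygons} we may assume that $\Pi$ is $X$, $T'$ or $T$.

If $\Pi=X$, reduce $s$ to $[0,\frac12]^2$ by translations and symmetries. Then $j=1$ gives $s_1+s_2\ge1-\eps$. So $2s-(1,1)$ has $\ell_1$-norm at most $2\eps<1-2\eps$, against $j=2$.

If $\Pi=T'=\{y:y_2\le1,\ 2|y_1|-y_2\le1\}$, reduce to $0\le s_1\le\frac12$ and $-\eps\le s_2<1-\eps$. Then $j=1$ gives $0\le1-2s_1\le\eps-s_2$. So $y:=2s-(1,0)$ satisfies $y_2\le2\eps$ and $2|y_1|-y_2\le2\eps-4s_2\le6\eps$. As $6\eps<1-2\eps$, this contradicts $j=2$.

So $\Pi=T$. For the moment we use the coordinates $(2x-y,\,2y-x,\,-x-y)$ on the plane. In them the plane is $\{\sum y_i=0\}$, the triangle $T$ is $\{y_i\ge-1\}$, and the lattice is
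\[
L=\{w\in\Z^3:\textstyle\sum w_i=0,\ w_1\equiv w_2\bmod3\}.
\]
Let $n_i:=\lceil s_i-\eps\rceil$, so that $\sum n_i\ge0$. Condition \eqref{eq:slices} for $j=1$ says that no $w\in L$ satisfies $w\le n$ coordinatewise. If an integer vector $n'$ has sum one, then one of the three vectors $n'-e_i$ is in $L$. Hence $\sum n_i=0$ and $n\in\pm(1,-1,0)+L$.

The vector $e:=s-n$ has sum zero and entries at most $\eps$, so its entries are at least $-2\eps$. Since $3s\equiv3e$ modulo $L$, the case $j=3$ gives $3e_i\le-(1-3\eps)$ for some $i$. Thus $6\eps\ge1-3\eps$. This forces $h=9$, and $-9e$ is a permutation of $(2,-1,-1)$, that is, a vertex of $T$. Back in the usual coordinates, $a'=-9n-9e$ has the form \eqref{eq:apex}.

We may therefore assume that the pyramid is $N_1$, with $a'=v_3+(3,-3)$. Also $q=9$ and $\Gamma=\Z^2\times9\Z$. By Lemma~\ref{lem:nine}, a point of $Q$ beyond one of the three side facets of $N_1$ would make a lattice point outside $\Gamma$ interior to $Q$. So $Q\cap\{z\ge0\}=N_1$.

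If $Q\ne N_1$, the same argument shows that $Q\cap\{z\le0\}$ is a pyramid over $T$ with apex $(b',-9)$, where $b'\in v_i\pm(3,-3)+9\Z^2$. By convexity $a'+b'\in2T$. The vector $a'+b'-v_3-v_i$ lies in $2T-2T$, where $|x|$, $|y|$ and $|x-y|$ are at most four. It is congruent to $(0,0)$ or $(-3,3)$ modulo $9$, so it is zero. Hence $b'=v_i-(3,-3)$.

For $i=1$ and $i=3$ we get $N_2$ and $N_3$. The polytope for $i=2$ is sent to $N_2$ by the unimodular map $e_1\mapsto(0,1,0)$, $e_2\mapsto(2,-4,9)$, $e_3\mapsto(1,-2,4)$, which preserves $\Gamma$.
\end{proof}

\subsection{Reduction to tetrahedra}\label{sec:reduction}

We need two facts about a lattice tetrahedron whose only interior lattice point is the origin. Its \emph{weights} are the coprime positive coefficients $w_0,\dots,w_3$ of the linear relation among its vertices.
\begin{itemize}
\item[(G)] If $w_0$ is the smallest weight, then the lattice generated by the vertices has index at most $(w_0+w_1+w_2+w_3)^2/(w_1w_2w_3)$ \cite[Corollary 2.11]{Kas09}.
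\item[(H)] If the tetrahedron has size five, then its weights are $(1,1,1,1)$, $(1,1,1,2)$, $(1,1,2,3)$, $(1,2,3,5)$, $(1,3,4,5)$, $(2,3,5,7)$ or $(3,4,5,7)$ (\cite{Kas06}; see also \cite[Table 1]{BS5}).
\end{itemize}

\begin{lemma}\label{lem:reduction}
Suppose that $(Q,\Gamma)$ has no floor. Then, after a translation, $Q$ contains a tetrahedron $\conv\{u_0,\dots,u_3\}$ whose only interior lattice point is the origin, whose vertices generate $\Gamma$, and which satisfies
\[
mu_0+u_1+u_2+u_3=0,\qquad m\in\{1,2,3\}.
\]
Moreover, $q\le16$ if $m=1$, and $q\le12$ otherwise.
\end{lemma}

\begin{proof}
Let $A:=Q\cap\Gamma$. Since the base is solid and has no floor, $Q$ has an interior lattice point $x$. No interior lattice point of $Q$ lies in the relative interior of a polygon with vertices in $A$, since that polygon would be a floor.

We first find a tetrahedron with vertices in $A$ and with $x$ in its interior. By Carath\'eodory's theorem, $x$ is in the relative interior of a tetrahedron or a segment $[b,b']$ with vertices in $A$. In the second case, project along the segment. The image of $x$ is in the relative interior of a segment or a triangle spanned by images of points of $A$. A segment would give a floor, together with $b$ and $b'$. A triangle lifts to a triangle whose relative interior meets the line $bb'$ in a point other than $x$. Adding $b$ or $b'$ to it gives the tetrahedron.

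Now let $S=\conv\{u_0,\dots,u_3\}$ be inclusion-minimal among the non-hollow tetrahedra with vertices in $A$. Put the origin at one of its interior lattice points, and write $\sum w_iu_i=0$ with all $w_i>0$. Suppose that $y=\sum\beta_iu_i$, in barycentric coordinates, is a point of $S\cap\Gamma$ other than the origin and the vertices. Let $I$ be the set of indices at which $\beta_i/w_i$ takes its maximum $t$. Then
\[
y+\sum_{i\notin I}(tw_i-\beta_i)u_i=0,
\]
so the origin is in the relative interior of a simplex of dimension $4-|I|$ with vertices in $A$. Minimality excludes $|I|=1$, and the absence of floors excludes $|I|=2$. So $y$ is a negative multiple of a vertex, say of $u_0$.

All such points $y$ lie on the same ray, since two rays would give a floor. None is interior to $S$, since $\conv\{0,u_1,u_2,u_3\}$ would then be a smaller non-hollow tetrahedron. So there is at most one such point, and it lies in the relative interior of the facet opposite $u_0$. If it exists, it is the centroid of that facet, and $y=-u_0$, because the facet and the segment $[y,u_0]$ contain just four and three points of $\Gamma$. Thus the weights of $S$ are $(3,1,1,1)$ or, by (H) applied in the lattice $\Gamma$, one of the seven listed there.

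The origin is the only interior point of $S$ in $\Gamma$, and hence in $\Z^3$. The lattice generated by the $u_i$ has index a multiple of $q\ge9$. The bound (G) is less than nine for the last five weight vectors in (H). For $(m,1,1,1)$ with $m=1,2,3$ it is $16$, $25/2$ and $12$. These are smaller than $2q$, so the $u_i$ generate $\Gamma$.
\end{proof}

\subsection{Tetrahedra with cyclic quotient}\label{sec:tetra}

We now show that the situation of Lemma~\ref{lem:reduction} is impossible. With Proposition~\ref{prop:floor}, this proves Theorem~\ref{thm:nine}.

For real $y_i$, let $[y_0,y_1,y_2,y_3]$ be the class of $\frac1q\sum y_iu_i$ modulo $\Gamma$. It does not change if we add a multiple of $q$ to an entry, or if we \emph{shift} by a real multiple of $(m,1,1,1)$. Since the origin is the only interior lattice point,
\begin{equation}\label{eq:star}
\text{if $[y]$ is a non-zero element of $\Z^3/\Gamma$ and $y\ge0$, then }\textstyle\sum y_i\ge q.
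\end{equation}
Let $g=[a_0,a_1,a_2,a_3]$, with $a_i\in\Z$, generate $\Z^3/\Gamma$. Observe that $q$ has at most two prime factors.

\medskip
\emph{The case $m=1$.} Applying \eqref{eq:star} to $\pm[y]$, every real representative $y$ of a non-zero element satisfies
\begin{equation}\label{eq:minmax}
\textstyle\sum y_i-4\min y_i\ge q,\qquad 4\max y_i-\sum y_i\ge q.
\end{equation}
If three of the $a_i$ were congruent modulo a prime $p\mid q$, then $(q/p)g$ would violate this. So each such $p$ divides at most two of the six differences of the $a_i$, and some difference is a unit modulo $q$. We may thus assume that $g=[0,1,a,b]$ with $0\le a,b<q$.

The representatives $(0,1,a,b)$ and $(0,1,a-q,b-q)$ give $q-1\le a+b\le q+3$. Replacing $g$ by $-g$, shifting and swapping the first two entries turns $a+b$ into $2-(a+b)$. So we may assume
\[
a+b\equiv1+\delta\pmod q,\qquad\delta\in\{0,1,2\}.
\]
Let $r_k$ be the distance from $k\big(a-\frac{1+\delta}2\big)$ to $q\Z$. Up to the order of its last two entries, $kg$ is represented by
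\[
\big(0,\ k,\ \tfrac{1+\delta}2k+r_k,\ \tfrac{1+\delta}2k-r_k\big).
\]
For $0<k<q$, the inequalities \eqref{eq:minmax} become
\[
\mathrm{(I}_k)\quad\max\{(2+\delta)k,\,4r_k-\delta k\}\ge q,\qquad
\mathrm{(II}_k)\quad\max\{(2-\delta)k,\,4r_k+\delta k\}\ge q.
\]
Since $q\ge9$, $(\mathrm I_1)$ gives $r_1\ge(q+\delta)/4$, and so $r_2=q-2r_1$. Then $(\mathrm I_2)$ gives $r_1\le(3q-2\delta)/8$. Hence
\[
r_3=|3r_1-q|\le(q-3\delta)/4,
\]
with equality only if $r_1=(q+\delta)/4$. By $(\mathrm{II}_3)$, equality holds.

It follows that $r_4=\delta$, and $(\mathrm{II}_4)$ forces $\delta=2$. Now $(\mathrm I_3)$ gives $q\le12$. Since $r_1=(q+2)/4$ lies in $\frac12+\Z$, we get $q=12$ and $\{a,b\}=\{5,10\}$. But then $5g$ has entries $0,5,1,2$, against \eqref{eq:star}.

\medskip
\emph{The case $m\in\{2,3\}$.} Here $9\le q\le12$. Let $[c,y_1,y_2,y_3]$ be a non-zero element with $0\le c<q$ and $y_i\ge0$, and put $\gamma:=y_1+y_2+y_3$. We apply \eqref{eq:star} before and after the shift that raises $c$ to $q\equiv0$. This gives $\gamma\ge q-c\ge m(q-\gamma)/3$. Therefore
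\begin{equation}\label{eq:gamma}
\gamma\ge2q/5,\qquad\text{with equality only if $m=2$ and $c=3q/5$.}
\end{equation}
In particular, $a_1,a_2,a_3$ are not all congruent modulo any prime factor of $q$. So one of their three differences is a unit, and we may assume $(a_1,a_2,a_3)=(0,1,a)$.

Let $r_k$ be the distance from $k(a-\frac12)$ to $q\Z$. One of $\pm kg$ has last three entries $0,\,k,\,\frac k2+r_k$, up to a shift and a permutation. Applying \eqref{eq:gamma} to this element and to its negative, we get
\[
\tfrac32k+r_k\ge\tfrac25q,\qquad\max\{\tfrac32k-r_k,\,2r_k\}\ge\tfrac25q.
\]
As $r_1\in\frac12+\Z$, the first inequality for $k=1$ implies $r_1\ge q/4$, and so $r_2=q-2r_1$. The second for $k=2$ then gives $r_1\le2q/5$. These are the remaining possibilities:
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|cc|cc|c|cc}
q&9&9&10&10&11&12&12\\\hline
r_1&5/2&7/2&5/2&7/2&7/2&7/2&9/2\\
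r_3&3/2&3/2&5/2&1/2&1/2&3/2&3/2\\
\max\{\frac92-r_3,\,2r_3\}&3&3&5&4&4&3&3
\end{array}
\]
The last row is at least $2q/5$ only for $q=10$. In that case one of $\pm g,\pm3g$ equals $[c,0,1,3]$, up to a permutation of the last three entries. By \eqref{eq:gamma}, $m=2$ and $c=6$. The negative of this element is $[0,3,2,0]$, against \eqref{eq:star}. This completes the proof of Theorem~\ref{thm:nine}.

\subsection{End of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We apply Proposition~\ref{prop:coarse}. If $P$ lies over a member of $\mathcal B_4$, that base is solid, and it is cyclic by (F). By Lemma~\ref{lem:planar} it is $F_1$, $F_3$ or $F_4$, or it has dimension three.

Otherwise $P$ projects onto a hollow polytope $Q$ of smaller dimension. Either (1) holds or $Q$ is one of the five polytopes in (E). In the second case, by (D) and $w^\infty(4)=2$, only finitely many $P$ have size below any given bound. So, with finitely many exceptions, $P$ has a fiber as long as we wish over some lattice point of $Q$. Let $F$ be a facet containing this point. By (E) there are lattice points in the relative interior of $F$, and by Lemma~\ref{lem:fiber} each of them has two lattice points of $P$ over it. Hence $P$ lies over the solid base $(Q,\pi\gen P)$, which is cyclic by (F).

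This gives a finite list of bases, and the statement on their index is Theorem~\ref{thm:nine}. The converse follows from Lemmas~\ref{lem:lift}, \ref{lem:nine} and~\ref{lem:examples}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{coro:main}]
Case (1) of Theorem~\ref{thm:main} does not occur if $P$ is non-hollow or has width larger than two. So the index is at most nine for large size. For the bases of Lemma~\ref{lem:examples}, the polytope $P_n$ of Lemma~\ref{lem:lift} has size $|Q\cap\Gamma|+n$. For large $n$ it is non-hollow and has width at least three. The same construction with $Q=4\Delta_3$ and $\Gamma=\Z^3$ gives index one.
\end{proof}

\section{The width of non-spanning $4$-polytopes}\label{sec:width}

\begin{proof}[Proof of Proposition~\ref{prop:width}]
Width four is attained by the polytopes of Lemma~\ref{lem:lift} over $4\Delta_3$. For the upper bound, by Theorem~\ref{thm:main} it suffices to show that no base $(Q,\Gamma)$ of dimension three has width $w\ge6$. We may assume $0\in\Gamma$.

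Let $K:=Q-Q$, and let $u$ be a shortest non-zero lattice vector for the norm of $K$, of norm $\lambda$. By Minkowski's theorem, the Euclidean volumes of $K$ and of its polar satisfy $\lambda^3\vol K\le8$ and $w^3\vol K^\circ\le8$. By \cite{IrSh}, $\vol K\cdot\vol K^\circ\ge32/3$. Hence $(\lambda w)^3\le6$, and so $(1-\lambda)w>4$.

Choose $p\in Q$ with $p+u/\lambda\in Q$, and let $R:=(1-\lambda)Q+\lambda p$. Both $R$ and $R+u$ are contained in $Q$, and $R$ has width larger than four. By \cite{ACMS}, a three-dimensional convex body of such width has an interior lattice point $x$. Both $x$ and $x+u$ are interior to $Q$, so $u\in\Gamma$.

The projection of $R$ along $u$ has width larger than $10/3$. By \cite{CHH}, its interior contains a unimodular triangle. Over each vertex of this triangle the interior of $Q$ contains a translate of $[0,u]$, and hence a point of $\Gamma$. These three points and the vector $u$ generate $\Z^3$, a contradiction.
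\end{proof}

\end{document}
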